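\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Ho}{H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[A Noether bound for AS regular algebras]
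{A Noether bound for Hopf actions\\
on Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fixed subring of a noetherian Artin-Schelter regular
algebra under a semisimple Hopf action is generated in degrees bounded
in terms of the dimension of the Hopf algebra and the AS index alone.
This answers a question of Kirkman, Won and Zhang. The same constant
gives a linear bound for the degrees of all higher syzygies.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Noether \cite{No} proved that, in characteristic zero, the invariants
of a finite group $G$ acting linearly on a polynomial ring are generated
in degrees at most $|G|$. This paper treats the corresponding problem
for noncommutative algebras. Let $A$ be a noetherian Artin-Schelter (AS)
regular algebra over a field $k$, and let $H$ be a semisimple Hopf
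algebra acting on $A$ and preserving the grading. The basic example is
$H=kG$, where $G$ is a finite group of graded automorphisms whose order
is invertible in $k$.

For a graded vector space $V$, set $\deg V=\sup\{j\mid V_j\neq 0\}$. For
a connected graded algebra $R$ and a graded left $R$-module $M$, set
$$t_i^R(M)=\deg\Tor_i^R(k,M)\qquad\text{and}\qquad
\beta_i(R)=t_i^R(k).$$
Thus $\beta_1(R)$ and $\beta_2(R)$ are the largest degrees of a
generator and of a relation in a minimal presentation of $R$. When $A$
is a commutative polynomial ring, Noether's bound
$\beta_1(A^G)\leq |G|$ holds whenever $|G|$ is invertible \cite{Fl,Fo}.
Following Derksen \cite{De}, Chardin and Symonds
\cite[Theorem 1.3]{CS} showed that in characteristic zero
$\beta_i(A^G)\leq |G|i+i-2$ for all $i\geq 2$.

Noether's bound fails for AS regular algebras. Kirkman, Kuzmanovich and
Zhang \cite[Remark 2.6]{KKZ} observed that an involution of
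$k_{-1}[x,y]$ needs an invariant of degree $3$. Ferraro, Kirkman, Moore
and Peng \cite{FKMP} found groups of order $2n$ that need invariants of
degree $3n$. Kirkman, Won and Zhang \cite[Example 3.6]{KWZ1} showed that
no function of $|G|$ and the number of generators of $A$ bounds
$\beta_1(A^G)$, and they proposed the following replacement.

\begin{question}\cite[Question 0.4]{KWZ1}
\label{que0.1}
Let $A$ be a noetherian AS regular domain. Is $\beta_1(A^H)$ bounded by
a function of $\dim H$, the global dimension $\gldim A$, and the
Castelnuovo-Mumford regularity $\CMreg A$?
\end{question}

They settled two cases. If $A$ is generated in degree one, $A\#H$ is
prime, and $A^H$ has finite global dimension, then
$\beta_1(A^H)\leq\dim H$. For a group acting on
$k_{-1}[x_1,\dots,x_n]$ over an infinite field, the bound is $2|G|+n$
\cite[Theorems 0.5 and 0.6]{KWZ1}. They also gave bounds in terms of an
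auxiliary AS regular algebra $S$ with a finite map $S\to A^H$
\cite[Theorems 0.7--0.9]{KWZ1}, and they showed that such a map forces
$\beta_i(A^H)$ to grow at most linearly in $i$
\cite[Proposition 5.8]{KWZ2}. No general construction of such an algebra
$S$ is known.

The AS index of $A$ equals $\gldim A-\CMreg A$
\cite[Example 2.2(2)]{KWZ2}. Hence part (1) of our main theorem gives an
affirmative answer to Question \ref{que0.1}. The other parts extend the
answer to all homological degrees.

\begin{theorem}
\label{thm0.2}
For all positive integers $m$ and $l$ there is an integer $C=C(m,l)$
with the following property. Let $A$ be a noetherian AS regular algebra
of AS index at most $l$ over any field $k$, and let $H$ be a semisimple
Hopf algebra of dimension at most $m$ acting on $A$. Put $R=A^H$.
\begin{enumerate}
\item
The algebra $R$ is generated in degrees at most $C$.
\item
$\beta_i(R)\leq Ci$ for all $i\geq 0$.
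\item
$\Tor_i^R(k,A)$ and $\Tor_i^R(A,k)$ have degree at most $C(i+1)$ for all
$i\geq 0$.
\item
For every finitely generated graded left $R$-module $M$ there is an
integer $b$ such that $t_i^R(M)\leq Ci+b$ for all $i\geq 0$.
\end{enumerate}
\end{theorem}

The algebra $A$ is not required to be a domain, to satisfy a polynomial
identity, or to be generated in degree one. The Gorenstein condition can
also be removed [Theorem \ref{thm5.1}]. Our proof establishes the
existence of $C(m,l)$, which is what Question \ref{que0.1} asks for, but
it gives no formula for this number. For a single action there is an
explicit estimate, which is proved in Section \ref{sec2}.

\begin{theorem}
\label{thm0.3}
Let $A$ be a noetherian connected graded algebra of finite global
dimension, and let $H\neq k$ be a semisimple Hopf algebra acting on $A$.
Let $B=A\#H$ and let $e\in H$ be the integral with $\epsilon(e)=1$. Then
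$$l=\deg\Tor^A_*(k,k)\qquad\text{and}\qquad c=\deg\Tor^B_*(B_0,BeB)$$
are finite, and the following hold.
\begin{enumerate}
\item
$t_i^{A^H}(A)\leq c(i+1)$ and $\beta_i(A^H)\leq ci+l$ for all $i\geq 0$.
\item
If $B/BeB$ is finite dimensional, then $c\leq l+\deg(B/BeB)$.
\end{enumerate}
\end{theorem}

To pass from one action to all actions we use a specialization argument.
It has some resemblance to the method by which
Kirkman, Kuzmanovich and Zhang studied invariants of down-up algebras
\cite[Section 6]{KKZ}. They degenerate an algebra, together with the
action, along a filtration. The Reynolds operator makes invariants
commute with the degeneration, and the noetherian property and upper
bounds for $\Tor$ lift from the degenerate algebra to the original one.
A general AS regular algebra has no known degeneration to a tractable
algebra. We therefore put all actions with given $m$ and $l$ into
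finitely many families, and regard each action as a degeneration of a
generic one. The lifting result that we need is the following
counterpart of \cite[Proposition 6.4 and Lemma 6.5]{KKZ}.

\begin{proposition}
\label{pro0.4}
Let $O$ be a commutative noetherian local domain with residue field
$\kappa$ and fraction field $K$. Let $\cB$ be an $\mathbb N$-graded
$O$-algebra whose components are free of finite rank, and put
$B=\cB\otimes_OK$ and $\overline B=\cB\otimes_O\kappa$.
\begin{enumerate}
\item
If $\overline B$ is noetherian, then so is $B$.
\item
$\deg\Tor_i^B(B_0,B_0)\leq
\deg\Tor_i^{\overline B}(\overline B_0,\overline B_0)$ for all $i$.
\end{enumerate}
\end{proposition}

The harder direction is the return from the generic action to the
special ones. Semicontinuity controls one homological degree and one
internal degree at a time, whereas Theorem \ref{thm0.2} involves
infinitely many of each. In Section \ref{sec2} we show that all the
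required inequalities follow from the existence of one finite complex of
$A\#H$-bimodules. Proposition \ref{pro0.4}, proved in Section
\ref{sec3}, allows us to construct this complex at the generic point. In
Section \ref{sec4} we show that its defining properties can be tested in
finitely many degrees, so that they persist on an open set. The proof of
Theorem \ref{thm0.2} is completed in Section \ref{sec5}.

All Hopf actions preserve the grading, and ``noetherian'' means left and
right noetherian. Modules and their homomorphisms are graded, and
complexes are indexed homologically. The word ``degree'' by itself
refers to the internal grading.

\section{Preliminaries}
\label{sec1}

We write $h_V(t)$ for the Hilbert series of $V$, and $V(n)$ for the
shift with $V(n)_j=V_{n+j}$. For a complex $X$ we put
$\Ho(X)=\bigoplus_i\Ho_i(X)$, and $\deg X$ is the supremum of the
degrees of its terms. For an $\mathbb N$-graded algebra $B$ we put
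$B_+=B_{\geq 1}$ and identify $B_0$ with the bimodule $B/B_+$.

\begin{definition}
\label{def1.1}
A connected graded algebra $A$ of finite global dimension $d$ and finite
Gelfand-Kirillov dimension is {\it AS regular} if, on both sides,
$\Ext^i_A(k,A)=0$ for $i\neq d$ and $\Ext^d_A(k,A)\cong k(l)$. The
integer $l$ is the {\it AS index} of $A$.
\end{definition}

In this case $\deg\Tor^A_*(k,k)=l$, because the dual of the minimal free
resolution of ${}_Ak$ is the minimal free resolution of $k_A(l)$
\cite[Proposition 3.1]{StZ}. The next definition records the properties
of the smash product that we will use.

\begin{definition}
\label{def1.2}
Let $l\geq 0$. An {\it $l$-pair} $(B,e)$ over $k$ is a locally finite
$\mathbb N$-graded $k$-algebra $B$, together with a nonzero idempotent
$e\in B_0$, such that
\begin{enumerate}
\item[(a)]
$B_0$ is a separable $k$-algebra and $B_0e=eB_0=ke$,
\item[(b)]
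$B$ is noetherian, and
\item[(c)]
$\deg\Tor^B_*(B_0,B_0)\leq l$.
\end{enumerate}
\end{definition}

If $(B,e)$ is an $l$-pair, then so is $(B^{\op},e)$, and $eBe$ is
connected graded. Since $B_0$ is semisimple, every left $B$-module $M$
with $M=M_{\geq j}$ has a minimal projective resolution. Its $i$th term
is $B\otimes_{B_0}\Tor_i^B(B_0,M)$, which is generated in degrees at
least $i+j$. Hence, on either side, the minimal resolution of $B_0$ has
length at most $l$, and its terms are finitely generated in degrees at
most $l$. It follows that $\Tor^B_*(B_0,M)$ is finite dimensional when
$M$ is finitely generated, and that
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\deg\Ho(B_0\otimes^L_BX)\leq l+\deg X
\end{equation}
for every bounded complex $X$ of left $B$-modules.

\begin{lemma}
\label{lem1.3}
Let $A$ be a noetherian connected graded algebra with
$\deg\Tor^A_*(k,k)\leq l$, and let $H$ be a semisimple Hopf algebra
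acting on $A$. Let $B=A\#H$ and let $e\in H$ be the integral with
$\epsilon(e)=1$.
\begin{enumerate}
\item
$(B,e)$ is an $l$-pair, and $h_B(t)=(\dim H)\,h_A(t)$.
\item
$eBe\cong A^H$. Under this isomorphism, $eB\cong A$ as left
$A^H$-modules and $Be\cong A$ as right $A^H$-modules.
\item
$h_A(t)$ belongs to a finite set that depends only on $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $B_0=H$ is separable, and $e$ is a two-sided integral
\cite[Section 2.2]{Mo}. This gives (a). The antipode is bijective, so
both multiplication maps $A\otimes H\to B$ and $H\otimes A\to B$ are
bijective. Thus $B$ is free of rank $\dim H$ over $A$ on both sides,
which gives (b) and the Hilbert series. Since $B\otimes_Ak\cong B_0$, we
have
$$\Tor^B_*(B_0,B_0)\cong\Tor^A_*(B_0,k)\cong H\otimes\Tor^A_*(k,k),$$
which gives (c).

(2) The maps $a\mapsto ae$ and $a\mapsto ea$ are bijections from $A$ to
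$Be$ and to $eB$. Moreover $eae=(e\cdot a)e$ for $a\in A$, we have
$e\cdot A=A^H$, and the elements of $A^H$ commute with $H$ in $B$. The
assertions follow.

(3) The minimal resolution of $k$ shows that $h_A(t)=1/p(t)$, where
$p(t)\in\mathbb Z[t]$ has degree at most $l$ and $p(0)=1$. A noetherian
connected graded algebra has subexponential growth
\cite[Theorem 0.1]{StZ}, so $h_A(t)$ converges for $|t|<1$. Therefore
$p(t)=\prod_j(1-\alpha_jt)$ with $|\alpha_j|\leq 1$, and the
coefficients of $p(t)$ are integers of absolute value at most $2^l$.
\end{proof}

Part (2) of the following lemma is what will reduce infinitely many
vanishing conditions to finitely many. Both parts also hold for right
modules.

\begin{lemma}
\label{lem1.4}
Let $(B,e)$ be an $l$-pair, and let $X$ be a bounded complex of
$\mathbb N$-graded left $B$-modules.
\begin{enumerate}
\item
If $j$ is the least degree in which $\Ho(X)$ is nonzero, then
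$\Ho(B_0\otimes_B^LX)$ is nonzero in degree $j$.
\item
Suppose that the terms of $X$ are projective and generated in degrees at
most $c$. If $\Ho(X)$ vanishes in degrees $c+1,\dots,c+l$, then
$\deg\Ho(X)\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_{\geq j}$ for the subcomplex of elements of degree at least
$j$.

(1) The inclusion $X_{\geq j}\to X$ is a quasi-isomorphism. Let $Q$ be
the minimal resolution of the right module $B_0$. Then $Q_0=B$, and the
other terms of $Q$ are generated in positive degrees. So the degree $j$
part of $Q\otimes_BX_{\geq j}$ is the degree $j$ part of $X$, which is
not exact.

(2) Apply $B_0\otimes^L_B-$ to the sequence
$$0\to X_{\geq c+1}\to X\to X/X_{\geq c+1}\to 0.$$
The homology obtained from the middle term has degree at most $c$, and
the homology obtained from the right-hand term has degree at most $c+l$
by \eqref{E1.2.1}. Hence $\deg\Ho(B_0\otimes_B^LX_{\geq c+1})\leq c+l$.
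By hypothesis $\Ho(X_{\geq c+1})$ vanishes in all degrees up to $c+l$,
so it is zero by part (1).
\end{proof}

\section{Proof of Theorem \ref{thm0.3}}
\label{sec2}

In this section $(B,e)$ is an $l$-pair and $R=eBe$. The use of the ideal
$BeB$ to compare the homological properties of $B$ and $R$ is classical,
see \cite{APT}. We need the following weakening of the notion of a
bimodule resolution of $BeB$.

\begin{definition}
\label{def2.1}
Let $c\geq 0$, and let $\mu:Be\otimes_keB\to B$ be the multiplication
map. A {\it $c$-complex} for $(B,e)$ is a complex
$$P:\qquad 0\to P_n\to\cdots\to P_1\xrightarrow{\partial_1}
P_0=Be\otimes_keB\to 0$$
of $\mathbb N$-graded projective $B\otimes_kB^{\op}$-modules such that
$\mu\partial_1=0$ and
\begin{enumerate}
\item[(a)]
$\mu$ induces a quasi-isomorphism $eP\to eB$, and
\item[(b)]
$\deg\Ho(B_0\otimes_BP)\leq c$.
\end{enumerate}
\end{definition}

The ring $B\otimes_kB^{\op}$ is not assumed to be noetherian, so the
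finiteness in the next lemma requires an argument.

\begin{lemma}
\label{lem2.2}
Let $P$ be the minimal projective resolution of the
$B\otimes_kB^{\op}$-module $I=BeB$.
\begin{enumerate}
\item
$\Ho(B_0\otimes_BP)$ and $\Ho(P\otimes_BB_0)$ are finite dimensional.
\item
$P$ is bounded and its terms are finitely generated.
\item
$P$ is a $c$-complex for $c=\deg\Tor^B_*(B_0,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B_0$ is separable, $B_0\otimes_kB_0^{\op}$ is semisimple, so the
minimal resolution exists.

(1) The terms of $P$ are projective on each side. So the two spaces are
$\Tor^B_*(B_0,I)$ and $\Tor^B_*(I,B_0)$. They are finite dimensional
because $I$ is finitely generated on each side.

(2) The complex $B_0\otimes_BP$ consists of projective right modules, so
$$B_0\otimes_BP\otimes_BB_0\cong(B_0\otimes_BP)\otimes_B^LB_0.$$
The homology of this complex is finite dimensional, by part (1) and the
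fact that $B_0$ has a finite resolution by finitely generated projective
modules. Its differential is zero by minimality. Hence
$B_0\otimes_BP\otimes_BB_0$ is itself finite dimensional, and the
assertion follows from the graded Nakayama lemma.

(3) The map $\mu:Be\otimes_keB\to I$ is surjective, and
$B_0\otimes_B-\otimes_BB_0$ takes both bimodules to one-dimensional
spaces. So $\mu$ is a projective cover, and we may take
$P_0=Be\otimes_keB$. Condition (a) holds since $eI=eB$, and (b) holds by
the choice of $c$.
\end{proof}

As in \cite{CS} and \cite[Section 5]{KWZ1}, the syzygies of $k$ will be
controlled through those of the algebra on which $H$ acts. Those papers
use annihilators of the $\Tor$ modules. Here a $c$-complex takes the
place of the annihilators.

\begin{proposition}
\label{pro2.3}
Suppose that $(B,e)$ has a $c$-complex. Then the following hold for all
$i\geq 0$.
\begin{enumerate}
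\item
$t_i^R(eB)\leq c(i+1)$.
\item
If $M$ is a finitely generated left $R$-module, then
$t_i^R(M)\leq ci+b$ for an integer $b$ that does not depend on $i$.
\item
$\beta_i(R)\leq ci+l$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $P$ be a $c$-complex. We first claim that
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
\deg\Ho(W\otimes_BP)\leq\deg W+c
\end{equation}
for every $\mathbb N$-graded right $B$-module $W$. We may assume that
$\deg W$ is finite. The functor $-\otimes_BP$ is exact, so by filtering
$W$ by degree we may also assume that $WB_+=0$. Then
$\Ho(W\otimes_BP)=W\otimes_{B_0}\Ho(B_0\otimes_BP)$, since $B_0$ is
semisimple, and the claim follows from Definition \ref{def2.1}(b).

Let $Q$ be the minimal free resolution of the right $R$-module $k$. Then
$Y=Q\otimes_ReB$ is a complex of right $B$-modules, with homology
$$T_q:=\Ho_q(Y)=\Tor_q^R(k,eB).$$
Since $Ye=Q$, we have
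\begin{equation}
\label{E2.3.2}\tag{E2.3.2}
T_0e=k\qquad\text{and}\qquad T_qe=0\quad\text{for }q>0.
\end{equation}
By Definition \ref{def2.1}(a), the map
$$Y\otimes_BP=Q\otimes_ReP\longrightarrow Q\otimes_ReB=Y$$
is a quasi-isomorphism. The terms of $P$ are projective as left modules,
so the double complex $Y\otimes_BP$ gives a first quadrant spectral
sequence of graded vector spaces
\begin{equation}
\label{E2.3.3}\tag{E2.3.3}
E^2_{p,q}=\Ho_p(T_q\otimes_BP)\Longrightarrow T_{p+q}.
\end{equation}
Note that $W\otimes_BP_0=We\otimes_keB$ for every right $B$-module $W$.
By \eqref{E2.3.2}, it follows that $E^2_{0,q}=0$ for $q>0$. So for
$i\geq 1$ only the terms with $q<i$ contribute to $T_i$, and
\eqref{E2.3.1} gives
\begin{equation}
\label{E2.3.4}\tag{E2.3.4}
\deg T_i\leq c+\max_{q<i}\deg T_q.
\end{equation}

It remains to bound $T_0=eB/R_+eB$. The kernel $W$ of the surjection
$T_0\to eB_0$ satisfies $We=0$ by \eqref{E2.3.2}, so
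$\Ho_0(W\otimes_BP)=0$. Together with \eqref{E2.3.3}, this shows that
$$T_0\cong\Ho_0(T_0\otimes_BP)\cong\Ho_0(eB_0\otimes_BP).$$
Hence $\deg T_0\leq c$ by \eqref{E2.3.1}. Part (1) now follows from
\eqref{E2.3.4} by induction.

(2) We have $M\cong eN$ for the finitely generated $B$-module
$N=Be\otimes_RM$. Let $L$ be the minimal projective resolution of $N$,
and let $s$ be an integer with $\deg\Tor^B_*(B_0,N)\leq s$. Then $eL$ is
a resolution of $M$, so there is a spectral sequence
\begin{equation}
\label{E2.3.5}\tag{E2.3.5}
E^1_{p,q}=\Tor_q^R(k,eL_p)\Longrightarrow\Tor^R_{p+q}(k,eN).
\end{equation}
Each $eL_p$ is a direct summand of a direct sum of modules $eB(-a)$ with
$a\leq s$. By part (1), $\deg E^1_{p,q}\leq c(q+1)+s$, and we may take
$b=c+s$.

(3) The case $i=0$ is clear. Use \eqref{E2.3.5} for $N=B_0e$. Here
$eN=k$, we may take $s=l$, and $L_0=Be$. Since $eL_0=R$ is free, only
the terms with $q\leq i-1$ contribute to $\Tor_i^R(k,k)$ when $i\geq 1$.
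These terms have degree at most $ci+l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Since $A$ is noetherian of finite global dimension, $l$ is finite. By
Lemma \ref{lem1.3}, $(B,e)$ is an $l$-pair. The finiteness of $c$ and
part (1) now follow from Lemma \ref{lem2.2}, Proposition \ref{pro2.3}
and Lemma \ref{lem1.3}(2). For part (2), note that $B/BeB\neq 0$ as
$H\neq k$. In the exact sequence
$$\Tor^B_{i+1}(B_0,B/BeB)\to\Tor_i^B(B_0,BeB)\to\Tor_i^B(B_0,B),$$
the first term has degree at most $l+\deg(B/BeB)$ by \eqref{E1.2.1}, and
the last term is concentrated in degree zero.
\end{proof}

The slope $c$ in Theorem \ref{thm0.3} cannot be lowered in general.

\begin{example}
\label{ex2.4}
Let $k=\mathbb C$, let $A=k\langle x,y\rangle/(xy+yx)$, and let $G$ be
generated by the involution $g$ that exchanges $x$ and $y$. Here $l=2$
and $e=(1+g)/2$, so
$$B/BeB\cong A/(x-y)\cong k[x]/(x^2).$$
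Theorem \ref{thm0.3} gives $c\leq 3$ and $\beta_i(A^G)\leq 3i+2$.

By \cite[Remark 2.6]{KKZ}, $R=A^G$ is isomorphic to $S/(\Omega)$, where
$S$ is a down-up algebra with generators of degrees $1$ and $3$, and
$\Omega$ is a regular central element of degree $6$. Its Hilbert series
$(1+t^3)/((1-t)(1-t^4))$ is not the inverse of a polynomial, so
$\Tor_i^R(k,k)\neq 0$ for all $i$. Since $\gldim S=3$, the change of
rings sequence gives $\Tor_i^R(k,k)\cong\Tor^R_{i-2}(k,k)(-6)$ for
$i\geq 5$. Therefore $\beta_i(R)/i$ tends to $3$, and $c=3$.
\end{example}

\section{Filtrations}
\label{sec3}

In this section we prove Proposition \ref{pro0.4}, using the filtration
by powers of the maximal ideal of the base ring. Arguments that lift the
noetherian property from a special fiber are known from \cite{TV} and
\cite[Section 5]{ASZ}. We give the proof in the form that we need.

\begin{proof}[Proof of Proposition \ref{pro0.4}]
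(1) Let $\fm$ be the maximal ideal of $O$, and put $F(n)=\fm^n\cB$ for
$n\geq 0$. The ring
$$\gr_F\cB=\bigoplus_{n\geq 0}F(n)/F(n+1)$$
is generated over $\overline B$ by finitely many central elements, so it
is noetherian.

Let $J$ be a graded left ideal of $\cB$, with the induced filtration.
Choose finitely many homogeneous elements of $J$ whose leading forms
generate the bigraded left ideal $\gr_FJ$, and let $J'\subseteq J$ be
the left ideal that they generate. Then
$$J\cap F(n)\subseteq J'+(J\cap F(n+1))$$
for all $n$. Hence $J_j\subseteq J'_j+\fm^n\cB_j$ for all $j$ and $n$.
Krull's intersection theorem, applied to the finitely generated
$O$-module $\cB_j/J'_j$, shows that $J_j=J'_j$. So every graded left
ideal of $\cB$ is finitely generated, and the same is true for its
central localization $B$. An $\mathbb N$-graded ring with this property
is left noetherian, as one sees by taking components of highest degree.
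The argument on the right is the same.

(2) Consider the bar complex whose $i$th term is
$\cB_0\otimes_O\cB^{\otimes_O i}\otimes_O\cB_0$. Its base changes to $K$
and to $\kappa$ compute $\Tor^B_*(B_0,B_0)$ and
$\Tor_*^{\overline B}(\overline B_0,\overline B_0)$. In each internal
degree it is a complex of free $O$-modules of finite rank. The rank of a
matrix over $O$ does not increase on reduction modulo $\fm$. Therefore
$$\dim_K\Tor_i^B(B_0,B_0)_j\leq
\dim_\kappa\Tor_i^{\overline B}(\overline B_0,\overline B_0)_j$$
for all $i$ and $j$.
\end{proof}

\section{Families of actions}
\label{sec4}

In this section we fix an integer $l\geq 1$ and a power series
$f(t)=\sum_jf_jt^j$ that is the Hilbert series of some $l$-pair. If $D$
is a commutative ring and $\fp$ is a prime ideal with residue field
$\kappa(\fp)$, then the {\it fiber} at $\fp$ of a $D$-module, algebra or
complex $X$ is $X\otimes_D\kappa(\fp)$.

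\begin{definition}
\label{def4.1}
Let $D$ be a commutative noetherian ring. A {\it family} over $D$ is an
$\mathbb N$-graded $D$-algebra $\cB$ with an idempotent $e\in\cB_0$,
such that each $\cB_j$ is a finitely generated $D$-module and, in each
fiber, $e$ is nonzero and Definition \ref{def1.2}(a) holds. A prime
$\fp$ of $D$ is {\it good} if the fiber of $(\cB,e)$ at $\fp$ is an
$l$-pair with Hilbert series $f(t)$.
\end{definition}

A family need not be flat, and we will not need to know whether the set
of good primes is constructible.

\begin{lemma}
\label{lem4.2}
There is a family $(\cB,e)$ over a finitely generated commutative
$\mathbb Z$-algebra $D$ such that every $l$-pair with Hilbert series
$f(t)$, over any field, is obtained from the fiber at a good prime by
extending the base field.
\end{lemma}

\begin{proof}
Let $V=\bigoplus_{j=0}^lV_j$ be a graded free abelian group in which
$V_j$ has rank $f_j$. Fix a homogeneous basis $\{v_a\}$, and denote one
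of the basis elements of $V_0$ by $e$. For a commutative ring $D$,
consider the following data on $\cV=V\otimes_{\mathbb Z}D$: a graded
$D$-bilinear product, an element $u\in\cV_0$, and an element
$\sigma\in\cV_0\otimes_D\cV_0$. We require that
\begin{enumerate}
\item[(i)]
the product is associative and has identity $u$,
\item[(ii)]
$e^2=e$, and $\cV_0e$ and $e\cV_0$ are contained in $De$, and
\item[(iii)]
$v\sigma=\sigma v$ for all $v\in\cV_0$, and multiplication sends
$\sigma$ to $u$.
\end{enumerate}
These conditions are polynomial equations over $\mathbb Z$ in the
finitely many coordinates of the data. From now on let $D$ be the ring
defined by these equations, so that $\cV$ carries the universal data.

Let $\cB$ be the graded $D$-algebra generated by the $v_a$, subject to
the relation $u=1$ and the relations expressing $v_av_b$ as in $\cV$
whenever $\deg v_a+\deg v_b\leq l$. The $v_a$ span $\cB$ in degrees at
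most $l$, so the natural map $\cB\to\cV$ is bijective in those degrees.
For $j>0$, the module $\cB_j$ is spanned by the finitely many words of
degree $j$ in the generators of positive degree, because a generator of
degree zero can be absorbed into its neighbor. By (ii) and (iii),
$(\cB,e)$ is a family.

Let $(B,e)$ be an $l$-pair over $k$ with Hilbert series $f(t)$. Choose a
homogeneous basis of $B/B_{\geq l+1}$ containing $e$, and a separability
idempotent for $B_0$. These choices give a ring homomorphism $D\to k$
and a graded algebra homomorphism
$$\phi:B':=\cB\otimes_Dk\longrightarrow B$$
that is bijective in degrees at most $l$. It is surjective, since
$B_+/B_+^2=\Tor_1^B(B_0,B_0)$ has degree at most $l$. Let $J$ be its
kernel. The change of rings spectral sequence for $\phi$ gives an exact
sequence
$$\Tor_2^B(B_0,B_0)\to J/(B'_+J+JB'_+)\to\Tor_1^{B'}(B_0,B_0).$$
The first term has degree at most $l$ by Definition \ref{def1.2}(c), and
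the last term has degree at most $l$ because $B'$ is generated in those
degrees. The middle term vanishes in degrees at most $l$, so it is zero.
Thus $J=0$ and $B\cong\cB\otimes_Dk$.

Let $\fp$ be the kernel of $D\to k$. Then $B$ is obtained from the fiber
at $\fp$ by the field extension $\kappa(\fp)\subseteq k$. The noetherian
property descends along a field extension, and the Hilbert series of the
algebra and of its $\Tor$ groups do not change. So $\fp$ is good.
\end{proof}

The next proposition is the main step in the proof of Theorem
\ref{thm0.2}.

\begin{proposition}
\label{pro4.3}
Let $(\cB,e)$ be a family over a commutative noetherian ring $D$. Then
there is an integer $c$ such that the fiber at every good prime has a
$c$-complex.
\end{proposition}

\begin{proof}
Call a set of primes {\it bounded} if a single $c$ works for all the
good primes in it. A finite union of bounded sets is bounded. By
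noetherian induction we may assume that the proposition holds for the
induced family over every proper factor ring of $D$. Thus, for each
nonzero $x\in D$, the set of primes containing $x$ is bounded. If $xy=0$
for nonzero $x$ and $y$, then every prime contains $x$ or $y$, and we
are done. So we assume that $D$ is a domain, with fraction field $K$.

It suffices to find a nonzero $x\in D$ such that the set of primes not
containing $x$ is bounded. In particular, we may assume that
\begin{equation}
\label{E4.3.1}\tag{E4.3.1}
\text{for every nonzero $x\in D$, some good prime does not contain $x$.}
\end{equation}

\medskip
\noindent
{\bf Step 1:} We show that $B=\cB\otimes_DK$, with the idempotent $e$,
is an $l$-pair.

For each $j$, the module $\cB_j$ becomes free after a nonzero element of
$D$ is inverted. By \eqref{E4.3.1}, its rank is $f_j$. Fix a good prime
$\fp$ and let $O=D_{\fp}$. The $O$-module $\cB_j\otimes_DO$ has rank
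$f_j$, and by Nakayama's lemma it is generated by $f_j$ elements. Since
$O$ is a domain, it is free. This holds for all $j$, so Proposition
\ref{pro0.4} applies to $\cB\otimes_DO$ and gives conditions (b) and (c)
of Definition \ref{def1.2} for $B$. Condition (a) holds in every fiber.

\medskip
\noindent
{\bf Step 2:} We construct a complex over a localization of $D$.

Let $P$ be the resolution of $BeB$ in Lemma \ref{lem2.2}. By that lemma,
there is an integer $c\geq 0$ such that the terms of $P$ are generated
in degrees at most $c$ and
\begin{equation}
\label{E4.3.2}\tag{E4.3.2}
\deg\Ho(B_0\otimes_BP)\leq c,\qquad\deg\Ho(P\otimes_BB_0)\leq c.
\end{equation}
Each term of $P$ is the image of an idempotent matrix acting on a finite
direct sum of modules $(B\otimes_KB^{\op})(-a)$ with $0\leq a\leq c$.
For $P_0$ we use the $1\times 1$ matrix $e\otimes e$. The differentials
are also given by matrices. Altogether these matrices have finitely many
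entries, and finitely many identities say that they define a complex
with $\mu\partial_1=0$. Since $B\otimes_KB^{\op}$ is a central
localization of $\cB\otimes_D\cB^{\op}$, the entries are defined and the
identities hold over $D'=D[x^{-1}]$ for some nonzero $x$.

Write $\cB$ also for $\cB\otimes_DD'$. We have obtained a bounded
complex $\cP$ of finitely generated projective
$\cB\otimes_{D'}\cB^{\op}$-modules, generated in degrees $0,\dots,c$,
with
$$\cP_0=\cB e\otimes_{D'}e\cB,\qquad\mu\partial_1=0,\qquad
\cP\otimes_{D'}K=P.$$
Let $\cE$ be the augmented complex
$$0\to e\cP_n\to\cdots\to e\cP_0\xrightarrow{\mu}e\cB\to 0.$$
Consider the following complexes of $D'$-modules:
\begin{enumerate}
\item[(i)]
the degree $j$ parts of $\cB_0\otimes_{\cB}\cP$ and
$\cP\otimes_{\cB}\cB_0$, for $c<j\leq c+l$;
\item[(ii)]
the degree $j$ part of $\cE$, for $0\leq j\leq c$.
\end{enumerate}
This is a finite list of bounded complexes of finitely generated
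$D'$-modules. By \eqref{E4.3.2} and Lemma \ref{lem2.2}(3), each of them
becomes exact, and hence contractible, over $K$. After replacing $x$ by
a nonzero multiple, we may assume that they have contracting homotopies
over $D'$. Then all their fibers are exact.

\medskip
\noindent
{\bf Step 3:} Let $\fp$ be a good prime not containing $x$, and let
$B'$, $P'$ and $E'$ be the fibers of $\cB$, $\cP$ and $\cE$ at $\fp$. We
show that $P'$ is a $c$-complex for $(B',e)$.

The complexes $B'_0\otimes_{B'}P'$ and $P'\otimes_{B'}B'_0$ consist of
projective right and left $B'$-modules, respectively, generated in
degrees $0,\dots,c$. By (i), they are exact in degrees $c+1,\dots,c+l$.
Since $(B',e)$ is an $l$-pair, Lemma \ref{lem1.4}(2) gives
\begin{equation}
\label{E4.3.3}\tag{E4.3.3}
\deg\Ho(B'_0\otimes_{B'}P')\leq c,\qquad
\deg\Ho(P'\otimes_{B'}B'_0)\leq c.
\end{equation}
The first inequality is Definition \ref{def2.1}(b).

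Definition \ref{def2.1}(a) says that $E'$ is exact. Suppose that it is
not, and let $j$ be the least degree in which it has homology. By (ii),
$j>c$. The terms of $E'$ are projective right $B'$-modules, so Lemma
\ref{lem1.4}(1) shows that $E'\otimes_{B'}B'_0$ has homology in degree
$j$. In positive degrees this complex coincides with
$eP'\otimes_{B'}B'_0$, which is a direct summand of $P'\otimes_{B'}B'_0$
as a complex of graded vector spaces. This contradicts the second
inequality in \eqref{E4.3.3}.

Hence the set of primes not containing $x$ is bounded, as required.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec5}

An AS regular algebra of AS index $l$ has $\deg\Tor^A_*(k,k)=l$. So
Theorem \ref{thm0.2} is a special case of the following result.

\begin{theorem}
\label{thm5.1}
For all positive integers $m$ and $l$ there is an integer $C$ such that
conclusions {\rm(1)--(4)} of Theorem \ref{thm0.2} hold for every field
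$k$, every noetherian connected graded $k$-algebra $A$ with
$\deg\Tor^A_*(k,k)\leq l$, and every action on $A$ of a semisimple Hopf
algebra $H$ of dimension at most $m$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem1.3}(1,3), the Hilbert series of $B=A\#H$ belongs to a
finite set that depends only on $m$ and $l$. For each series $f(t)$ that
occurs, apply Proposition \ref{pro4.3} to the family given by Lemma
\ref{lem4.2}. Let $c$ be the largest of the resulting integers, and put
$C=c+l$. Then $C$ depends only on $m$ and $l$.

A $c$-complex remains a $c$-complex when the base field is extended.
Hence every $l$-pair with one of these Hilbert series has a $c$-complex.
This applies to both $(B,e)$ and $(B^{\op},e)$. We now use Proposition
\ref{pro2.3}, with the identifications of Lemma \ref{lem1.3}(2).

Proposition \ref{pro2.3}(3) gives $\beta_i(R)\leq ci+l\leq Ci$ for
$i\geq 1$, and $\beta_0(R)=0$. This proves (2), and (1) is the case
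$i=1$. Part (3) follows from Proposition \ref{pro2.3}(1), applied to
$(B,e)$ and to $(B^{\op},e)$. Part (4) follows from Proposition
\ref{pro2.3}(2).
\end{proof}

\begin{corollary}
\label{cor5.2}
Let $A$, $H$ and $C$ be as in Theorem \ref{thm5.1}, and let $R=A^H$.
\begin{enumerate}
\item
The Hilbert series of $\Tor_i^R(k,k)$ belongs to a finite set that
depends only on $m$, $l$ and $i$. In particular, the numbers of
generators and relations of $R$ are bounded in terms of $m$ and $l$.
\item
Suppose that $R$ is generated in a single degree $r$. Then the Veronese
subring $\bigoplus_{j\geq 0}R_{rnj}$, graded by $j$, is Koszul for every
$n\geq 2C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By the reduced bar complex and Theorem \ref{thm5.1},
$\Tor_i^R(k,k)$ is a subquotient of the part of $A_+^{\otimes i}$ of
degree at most $Ci$. The dimension of that space is bounded in terms of
$m$, $l$ and $i$ by Lemma \ref{lem1.3}(3).

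(2) Divide all degrees by $r$. Then $R$ is generated in degree one, and
we still have $\beta_i(R)\leq Ci$. Backelin \cite{Ba} proved that the
$n$th Veronese subring of a connected graded algebra generated in degree
one is Koszul whenever $n\geq(\beta_i-1)/(i-1)$ for all $i\geq 2$. Here
these ratios are at most $2C$.
\end{proof}

\begin{remark}
\label{rem5.3}
The constant in Theorem \ref{thm0.2} must depend on both parameters. The
cyclic group of order $m$ acting by scalars on $\mathbb C[x]$ shows that
$C(m,l)\geq m$, and \cite[Example 3.6]{KWZ1} shows that $C(2,l)$ is
unbounded as $l$ grows. The noetherian induction in Proposition
\ref{pro4.3} gives no upper estimate for $C(m,l)$. In particular, we do
not know whether, for fixed $l$, it can be taken to be linear in $m$, as
it can for group actions on commutative polynomial rings in
characteristic zero.
\end{remark}

\end{document}
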